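\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{facts}[theo]{Facts}
\newtheorem{remas}[theo]{Remarks}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\P{{\bf P}}
\def\ov{\overline}
\def\Fbar{{\overline\F}}
\def\kbar{{\overline k}}
\def\Xbar{{\overline X}}
\def\CX{{\mathcal X}}
\def\CXbar{{\overline{\mathcal X}}}
\def\CE{{\mathcal E}}
\def\Pic{{\rm Pic}}
\def\NS{{\rm NS}}
\def\Hom{{\rm Hom}}
\def\Gal{{\rm Gal}}
\def\AJ{{\rm AJ}}
\def\SO{{\rm SO}}

\title[Torsion cycles and jumping Picard numbers]{Torsion cycles and jumping Picard numbers over the maximal constant field extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

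\begin{document}

\begin{abstract}
Let $K$ be the function field of a curve over $\Fbar_p$. R\"ossler and Szamuely have conjectured that the codimension $i$ Chow group of a smooth proper $K$-variety has finite prime-to-$p$ torsion whenever its cohomology in degree $2i-1$ has large variation. We disprove this for every such $K$ of odd characteristic, by means of K3 surfaces whose Chow group of zero-cycles contains arbitrarily many copies of $\Q_\ell/\Z_\ell$ for all $\ell\neq p$. On the other hand, we prove the conjecture for a class of surfaces of positive geometric genus that includes the generic member of a Lefschetz pencil of quartics. The difference between the two cases lies in how often the Picard number jumps under specialization.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ribet \cite{ribet}, an abelian variety over a number field acquires only finitely many torsion points when all roots of unity are adjoined to the base field. In positive characteristic this operation is the maximal extension of the constant field, and the Lang--N\'eron theorem gives the same conclusion for abelian varieties without constant part. R\"ossler and Szamuely \cite{rs} have proposed extensions of both statements to cycles of higher codimension. This paper is about the second one.

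Throughout, $\F$ is a finite field of characteristic $p$, and $C$ is a smooth projective geometrically connected curve over $\F$. We set $k=\F(C)$ and $K=\Fbar(C)$, and write $\Xbar$ for the base change of a $k$-variety $X$ to a separable closure $\kbar$. The letter $\ell$ denotes a prime different from $p$. Following \cite{rs}, an $\ell$-adic cohomology group of $\Xbar$ is said to have {\em large variation} if, after enlarging $\F$, one can find two $\F$-points of $C$ of good reduction whose Frobenius elements have coprime characteristic polynomials on it.

\begin{conj}[\cite{rs}, Conjecture 1.8]\label{conj}
Let $X$ be a smooth proper geometrically connected $k$-variety such that $H^{2i-1}(\Xbar,\Q_\ell(i))$ has large variation. Then $CH^i(X_K)$ has finite prime-to-$p$ torsion.
\end{conj}

For $i=2$ this is proven in (\cite{rs}, Theorem 1.9) when $X$ is projective, lifts to characteristic 0 and satisfies $H^2(X,{\mathcal O}_X)=0$. The first varieties to test beyond this range are K3 surfaces. They have no cohomology in degree 3, so the conjecture predicts finiteness for all of them. This prediction is false.

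\begin{theo}\label{counter}
Assume $p$ is odd. For every $k$ as above and every $r>0$ there is a K3 surface $X$ over $k$ such that $CH^2(X_K)$ contains a subgroup isomorphic to $\bigoplus_{\ell\neq p}(\Q_\ell/\Z_\ell)^{2r}$.
\end{theo}

These surfaces are not isotrivial, and even the transcendental part of their second cohomology has large variation. Multiplying by projective spaces gives counterexamples in every codimension $i\geq 2$ (see Remarks \ref{counterremas}).

The torsion in Theorem \ref{counter} comes from a model of $X$ over $C$. It survives on the generic fibre because the Picard number jumps in only finitely many closed fibres, and this in turn is forced by the slopes of Frobenius. The same circumstance yields a weaker finiteness statement, in which no vanishing of $H^2(X,{\mathcal O}_X)$ is required. We denote the Picard number by $\rho$.

\begin{prop}\label{cotype}
Let $X$ be a smooth projective geometrically connected $k$-variety. Assume that the slope $1$ has multiplicity $\rho(\Xbar)$ in the second crystalline cohomology of $X$ over an algebraic closure of $k$. Then $CH^2(X)$ and $CH^2(X_K)$ have finite $n$-torsion for all $n$ prime to $p$.
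\end{prop}

This applies to K3 surfaces of finite height $h$ and Picard number $22-2h$. Those of Theorem \ref{counter} are of this kind, with $h=2$.\smallskip

At the other extreme, the Picard number may jump in every fibre, and the new divisors can then kill the torsion coming from the model. For a surface $X$, denote by $T_\ell$ the orthogonal complement of $\NS(\Xbar)$ in $H^2(\Xbar,\Q_\ell(1))$.

\begin{theo}\label{main}
Let $X$ be a smooth projective geometrically connected surface over $k$ with first Betti number $0$. Assume that $X$ is the generic fibre of a morphism $f:\CX\to C$, where $\CX$ is a smooth projective connected threefold over $\F$, and that the following conditions hold.
\begin{enumerate}
\item[\rm (A)] For all $\ell\neq p$ the space $T_\ell$ has odd dimension at least $3$, and the Zariski closure of the image of $\Gal(\kbar|K)$ in ${\rm O}(T_\ell)$ contains $\SO(T_\ell)$.
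\item[\rm (B)] The smooth closed fibres of $f$ satisfy the Tate conjecture for divisors.
\item[\rm (C)] Numerically trivial classes in $CH^2(\CX_\Fbar)$ are torsion.
\end{enumerate}
Then $CH^2(X_K)$ is finitely generated modulo its $p$-primary torsion. In particular, Conjecture \ref{conj} holds for $X$ and $i=2$.
\end{theo}

Conditions (B) and (C) are always expected to hold, by conjectures of Tate and Beilinson respectively. Both are known in the following situation.

\begin{cor}\label{k3}
Assume $p$ is odd, and let $X$ be a K3 surface over $k$ that satisfies {\rm (A)} and has a smooth projective model $\CX$ which is geometrically rationally chain connected. Then $CH^2(X_K)$ has finite prime-to-$p$ torsion. This applies to the generic member of every Lefschetz pencil of quartic surfaces in $\P^3_\F$.
\end{cor}

Let us indicate the origin of the methods. The study of torsion in $CH^2$ by localization on a model is that of Colliot-Th\'el\`ene and Raskind \cite{ctra}, and Proposition \ref{cotype} adapts the argument of (\cite{rs}, Proposition 5.5). The idea of obtaining large Albanese kernels over function fields of curves from the total space of a family appears in Schoen's paper \cite{schoen1}; see also \cite{ggp}. The use of Chebotarev's theorem to find Tate classes with prescribed invariants in the fibres of an orthogonal family is again due to Schoen (\cite{schoen2}, \cite{schoen3}), and has recently been refined by Scavia and Suzuki \cite{ss}. Proposition \ref{cheb} below is a variant of it that needs no information on the monodromy modulo $\ell$, and therefore applies to all $\ell\neq p$. Surfaces with infinite torsion in $CH^2$ over $p$-adic fields were constructed in a different way by Asakura and Saito \cite{as}.

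Our results fall short of the problem that lies behind Conjecture \ref{conj}, namely the finiteness of the torsion in $CH^2(X)$ for every smooth projective $X$ over a global field. Nor do we treat the conjecture of \cite{rs} in characteristic 0.

\section{Preliminaries on vertical cycles}

For a scheme over $\F$, a bar denotes base change to $\Fbar$. We write $A\{\ell\}$ for the $\ell$-primary torsion in an abelian group $A$. The group $A\{\ell\}$ is of {\em finite cotype} if its $\ell$-torsion is finite; this property passes to quotients. Unless stated otherwise, cohomology is \'etale cohomology.

Let $\CX$ be a smooth $\F$-variety that is projective and flat over a dense open subset $U\subset C$, with generic fibre $X$. We call a class in $CH^2(\CXbar)$ {\em vertical} if it is represented by a cycle supported in finitely many closed fibres. Vertical classes form a subgroup $\Sigma$, and the sequence
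\begin{equation}\label{loc}
0\to\Sigma\to CH^2(\CXbar)\to CH^2(X_K)\to 0
\end{equation}
is exact. There is a similar sequence over each finite extension of $\F$.

\begin{fact}\label{ms}
For a smooth variety $Y$ over $\F$ or $\Fbar$ the group $CH^2(Y)\{\ell\}$ is of finite cotype. Indeed, by Bloch--Ogus theory and the Merkurjev--Suslin theorem its $\ell$-torsion is a subquotient of the finite group $H^3(Y,\mu_\ell^{\otimes 2})$; see (\cite{ctcime}, \S 3).
\end{fact}

\begin{lem}\label{nojump}
Assume that $\CX\to U$ is smooth, and that $\rho(\CX_s)=\rho(\Xbar)$ for all but finitely many $s\in U(\Fbar)$. After shrinking $U$, the group $\Sigma$ is torsion.
\end{lem}

\begin{proof}
We may assume that $U$ is affine and that the equality of Picard numbers holds for all $s$. Shrinking further, we find a finite \'etale cover $U'\to\ov U$ and line bundles $L_1,\dots,L_\rho$ on $\CX':=\CXbar\times_{\ov U}U'$ whose classes form a basis of $\NS(\Xbar)\otimes\Q$. Their restrictions to a closed fibre $\CX'_{s'}$ remain independent in $\ell$-adic cohomology, hence span $\NS(\CX'_{s'})\otimes\Q$. Since $\Pic^0$ is torsion over $\Fbar$, they also span $\Pic(\CX'_{s'})\otimes\Q$.

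The image of $L_i|_{\CX'_{s'}}$ in $CH^2(\CX')$ is the product of $c_1(L_i)$ with the pullback of $[s']\in\Pic(U')$. It is torsion, because so is the Picard group of an affine curve over $\Fbar$. Thus all vertical classes on $\CX'$ are torsion. Each fibre of $\CXbar$ is the isomorphic image of a fibre of $\CX'$, so the lemma follows by pushing forward.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cotype}]
Choose a smooth projective model $\CX\to U$. Over a dense open subset of $U$ the Newton polygon of the second crystalline cohomology of the fibres equals the generic one \cite{crew}. The Picard number of a geometric fibre is at most the multiplicity of the slope 1 (\cite{illusie}, II.5), and at least $\rho(\Xbar)$. Hence Lemma \ref{nojump} applies, and we may assume that $\Sigma$ is torsion.

By (\ref{loc}) the map $CH^2(\CXbar)\{\ell\}\to CH^2(X_K)\{\ell\}$ is then surjective, and Fact \ref{ms} gives the statement over $K$. The kernel of $CH^2(\CX)\to CH^2(\CXbar)$ is torsion, so vertical classes on $\CX$ are torsion as well, and the same argument works over $k$.
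\end{proof}

\section{Few jumps and divisible torsion}

In this section we prove Theorem \ref{counter}. The cycles are first constructed on a product of two curves.

\begin{prop}\label{product}
Let $D$ be a smooth projective connected curve over $\Fbar$ whose Jacobian $J$ has no ordinary elliptic curve as an isogeny factor. Let $E$ be an elliptic curve over $K$ with nonconstant $j$-invariant and of rank at least $r$. There are points $P_1,\dots,P_r\in E(K)$ such that the homomorphism
$$
\theta:\,J(\Fbar)^r\to CH^2(D_K\times E),\qquad (\alpha_i)\mapsto\sum_i\alpha_i\times([P_i]-[O])
$$
has finite kernel.
\end{prop}

\begin{proof}
Let $\CE\to\ov C$ be the minimal regular model of $E$. Choose linearly independent points $P_1,\dots,P_r$. Replacing them by multiples, we may assume that the corresponding sections meet the identity component of every fibre. The closure $D_i$ of the divisor $[P_i]-[O]$ in $\CE$ then has degree 0 on every fibre component. The matrix $(D_i\cdot D_j)$ is the negative of the height pairing matrix of the $P_i$ (\cite{shioda}, \S 8), so its determinant is nonzero.

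Denote by $p_1,p_2$ the projections of the smooth projective threefold $D\times\CE$, and consider the map
$$
\Phi:\,CH^2(D\times\CE)\to\Pic(D)^r,\qquad z\mapsto\bigl(p_{1*}(z\cdot p_2^*D_j)\bigr)_{1\leq j\leq r}.
$$
We claim that the group $\Sigma$ of vertical classes for $D\times\CE\to\ov C$ has finite image under $\Phi$.

The group $\Sigma$ is generated by the images of the groups $\Pic(D\times\Gamma)$, where $\Gamma$ runs over the normalizations of the fibre components of $\CE$. A class $\Lambda\in\Pic(D\times\Gamma)$, viewed as a correspondence, induces a homomorphism $\lambda:J_\Gamma\to J$ of Jacobians. By the projection formula, and since $D_j|_\Gamma$ has degree 0, the image of $\Lambda$ under $\Phi$ is $(\lambda(D_j|_\Gamma))_j\in J(\Fbar)^r$.

If $\Gamma$ comes from a singular fibre, then $J_\Gamma=0$. If $\Gamma$ is an ordinary elliptic curve, then $\Hom(J_\Gamma,J)=0$ by assumption. This leaves the supersingular fibres, which are finite in number because the $j$-invariant is not constant. For each of them $\Hom(J_\Gamma,J)$ is finitely generated. Hence $\Phi(\Sigma)$ is a finitely generated subgroup of the torsion group $J(\Fbar)^r$, which proves the claim.

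By (\ref{loc}), the map $\Phi$ descends to a map
$$
CH^2(D_K\times E)\to\Pic(D)^r/\Phi(\Sigma).
$$
The class $\theta((\alpha_i))$ lifts to $\sum_i\alpha_i\times D_i$, and $\Phi$ sends this lift to $(\sum_i(D_i\cdot D_j)\alpha_i)_j$. Thus $\ker\theta$ lies in the preimage of the finite group $\Phi(\Sigma)$ under the isogeny of $J^r$ defined by the matrix $(D_i\cdot D_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $E_0$ be a supersingular elliptic curve over $\F_p$. By a theorem of Ulmer \cite{ulmer} there is an elliptic curve over $\F_p(t)$ with nonconstant $j$-invariant and of rank at least $r$. Denote by $E$ its base change along an embedding $\F_p(t)\hookrightarrow k$, and set $A:=(E_0)_k\times E$. As $p$ is odd, $A[2]$ is \'etale. Let $\beta:\widetilde A\to A$ be its blowup, and let $\pi:\widetilde A\to X$ be the quotient by the involution induced by $-1$. The Kummer surface $X$ is a K3 surface over $k$.

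Proposition \ref{product} gives a map $\theta:E_0(\Fbar)^r\to CH^2(A_K)$ with finite kernel. Multiplication by $-1$ acts as $-1$ on the divisor classes of degree 0 of each factor of $A$, so it fixes the image of $\theta$. Since $\beta_*\pi^*\pi_*\beta^*=1+(-1)^*$ on $CH^2(A_K)$, we obtain
$$
\beta_*\pi^*\circ(\pi_*\beta^*\theta)=2\theta.
$$
Therefore $\pi_*\beta^*\theta:E_0(\Fbar)^r\to CH^2(X_K)$ has finite kernel. The group $E_0(\Fbar)^r$ is isomorphic to $\bigoplus_{\ell\neq p}(\Q_\ell/\Z_\ell)^{2r}$, and so is its quotient by any finite subgroup.
\end{proof}

\begin{remas}\label{counterremas} ${}$\smallskip

\noindent 1. The space $H^2(\Xbar,\Q_\ell)$ is the direct sum of the span of 18 divisor classes and of $H^1(\ov E_0,\Q_\ell)\otimes H^1(\ov E,\Q_\ell)$. After enlarging $\F$, the Frobenius of $E_0$ is a scalar, so the second summand is a constant twist of two copies of $H^1(\ov E,\Q_\ell)$. The geometric monodromy of $E$ is open in ${\rm SL}_2(\Z_\ell)$, so by Chebotarev's theorem this summand has large variation. Thus Conjecture \ref{conj} cannot be repaired by requiring large variation of the transcendental cohomology in degree 2 as well. The slopes of the summand are $1/2$ and $3/2$, so Proposition \ref{cotype} applies to $X$.\smallskip

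\noindent 2. For $2\leq i\leq d$ the variety $X\times\P^{d-2}$ has no odd degree cohomology, and its codimension $i$ Chow group over $K$ contains $CH^2(X_K)$. Hence Conjecture \ref{conj} fails in all such dimensions $d$ and codimensions $i$.
\end{remas}

\section{The cohomology of the model}

From now on $X$ and $f:\CX\to C$ are as in Theorem \ref{main}. Choose a dense affine open subset $j:U\hookrightarrow C$ over which $f$ is smooth. We take it small enough for there to be a finite \'etale cover $U'\to\ov U$ and line bundles $L_1,\dots,L_\rho$ on $\CXbar\times_{\ov C}U'$ giving a basis of $\NS(\Xbar)\otimes\Q$.

Fix a prime $\ell\neq p$. We identify lisse sheaves on $U$ with representations of $\pi_1(U)$, and omit Tate twists when working over $\Fbar$ if they play no role. On $U$ the sheaves $R^1f_*\Q_\ell$ and $R^3f_*\Q_\ell$ vanish, and
$$
R^2f_*\Q_\ell(1)=N_\ell\oplus T_\ell,\qquad N_\ell:=\NS(\Xbar)\otimes\Q_\ell.
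$$
Here $N_\ell$ has finite monodromy, whereas by (A) the $\pi_1(\ov U)$-module $T_\ell$ is absolutely irreducible with infinite monodromy.

Let $H$ be the quotient of $H^3(\CXbar,\Z_\ell(2))$ by its torsion subgroup, and set $V:=H\otimes\Q_\ell$. The Leray spectral sequence identifies $H^3(f^{-1}(\ov U),\Q_\ell)$ with $H^1(\ov U,N_\ell)\oplus H^1(\ov U,T_\ell)$. Restriction and projection therefore define a map
$$
\varepsilon:\,V\to H^1(\ov U,T_\ell),
$$
whose kernel we denote by $V_0$. The first lemma says that $V_0$ is accounted for by vertical cycles moving in algebraic families.

\begin{lem}\label{v0} ${}$

\noindent $a)$ The Poincar\'e pairing is nondegenerate on $V_0$.

\noindent $b)$ There are a smooth projective curve $Y$ over $\Fbar$, not necessarily connected, and a correspondence $Z\in CH^2(Y\times\CXbar)$ such that $Z_*[y]$ is vertical for all $y\in Y(\Fbar)$, and $Z_*H^1(Y,\Q_\ell(1))=V_0$.
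\end{lem}

\begin{proof}
By the decomposition theorem (\cite{bbd}, 5.3.8 and 5.4.5), the complex $Rf_*\Q_\ell[3]$ on $\ov C$ is a direct sum of shifts of simple perverse sheaves. Restricting to $\ov U$, we see that it has the form $P\oplus P'$, where $P=j_*T_\ell[1]$ and no perverse cohomology sheaf of $P'$ has $P$ as a constituent. The map $\varepsilon$ is injective on $H^0(\ov C,P)=H^1(\ov C,j_*T_\ell)$. It vanishes on $H^0(\ov C,P')$ by naturality of the Leray spectral sequence. Hence $V_0=H^0(\ov C,P')$.

Poincar\'e duality is induced by an isomorphism $P\oplus P'\to{\bf D}P\oplus{\bf D}P'$, where ${\bf D}$ is Verdier duality. Since ${\bf D}P\cong P$, the components $P\to{\bf D}P'$ and $P'\to{\bf D}P$ induce zero on perverse cohomology sheaves. The component $P'\to{\bf D}P'$ is therefore an isomorphism, which proves $a)$.

For $b)$, first let $v\in V$ be a class that vanishes on $f^{-1}(\ov U)$. By Deligne's weight argument (see \cite{jannsen}, \S 7), it is a sum of Gysin images of classes in groups $H^1(S,\Q_\ell(1))$, where $S$ runs over desingularizations of the components of the fibres above $\ov C\setminus\ov U$. Choose a smooth projective curve $Y_S$ mapping to the Picard variety of $S$ and generating it. The pullback of a Poincar\'e bundle to $Y_S\times S$ induces a surjection from $H^1(Y_S,\Q_\ell(1))$ onto $H^1(S,\Q_\ell(1))$. Its image in $CH^2(Y_S\times\CXbar)$ sends points to vertical classes. These correspondences thus account for the kernel of restriction to $f^{-1}(\ov U)$.

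The quotient of $V_0$ by this kernel embeds in the part of lowest weight of $H^1(\ov U,N_\ell)$. The trace map
$$
\bigoplus_i H^1(U',\Q_\ell)\cdot c_1(L_i)=H^1(U',N_\ell)\to H^1(\ov U,N_\ell)
$$
is surjective. So the part of lowest weight is spanned by the traces of the classes $a\cdot c_1(L_i)$ with $a\in H^1(C',\Q_\ell)$, where $C'$ is the smooth compactification of $U'$. Let $Z_i$ be the closure in $C'\times\CXbar$ of a divisor of $L_i$. It is supported on $C'\times_{\ov C}\CXbar$, so it sends points to vertical classes. Moreover, the restriction of $Z_{i*}a$ to $f^{-1}(\ov U)$ is the trace of $a\cdot c_1(L_i)$. We may thus take for $Y$ the disjoint union of the $Y_S$ and of $\rho$ copies of $C'$.
\end{proof}

The rest of $V$ is related to the transcendental cohomology of the fibres. For $s\in U(\Fbar)$ we have $H^1(\CX_s,\Z_\ell(1))=0$, so the Gysin sequence reads
\begin{equation}\label{gysin}
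0\to H^3(\CXbar,\Z_\ell(2))\to H^3(\CXbar\setminus\CX_s,\Z_\ell(2))\to H^2(\CX_s,\Z_\ell(1))\to H^4(\CXbar,\Z_\ell(2)).
\end{equation}
The graph of $f$ is a divisor in $\CX\times U$ that is smooth over $U$. Hence (\ref{gysin}) is the stalk of an exact sequence of lisse sheaves on $U$. The group $\pi_1(\ov U)$ acts trivially on the outer terms, so after tensoring with $\Q_\ell$ the last map vanishes on $T_\ell$.

Consider the submodule of $H^2(\CX_s,\Z_\ell(1))$ formed by the classes whose rational image lies in $T_\ell$. Multiplying it by a large power of $\ell$, we obtain a torsion free $\pi_1(U)$-submodule $T$ that spans $T_\ell$ and maps to 0 in $H^4(\CXbar,\Z_\ell(2))$. Taking its preimage in (\ref{gysin}) and dividing by torsion gives an exact sequence
\begin{equation}\label{ext}
0\to H\to M\to T\to 0
\end{equation}
of $\pi_1(U)$-modules that are free over $\Z_\ell$.

Let $G^{\rm geo}\subset G$ be the images of $\pi_1(\ov U)$ and $\pi_1(U)$ in ${\rm GL}(M)$. An element of $G^{\rm geo}$ acting trivially on $T$ has the form $1+h$ with $h\in\Hom(T,H)$. The maps $h$ arising in this way form a closed subgroup, and hence a $\Z_\ell$-submodule, $\Delta\subset\Hom(T,H)$. It is stable under $G^{\rm geo}$. As $T_\ell$ is absolutely irreducible and the action on $V$ is trivial, we have
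$$
\Delta\otimes\Q_\ell=\Hom(T_\ell,V_1)
$$
for a subspace $V_1\subset V$.

\begin{lem}\label{span}
We have $V_0+V_1=V$.
\end{lem}

\begin{proof}
Suppose not, and let $u:V\to\Q_\ell$ be a nonzero linear form vanishing on $V_0+V_1$. Pushing out (\ref{ext}) by $u$ gives an extension of $\pi_1(\ov U)$-modules
\begin{equation}\label{extu}
0\to\Q_\ell\to M_u\to T_\ell\to 0.
\end{equation}
Since $u(V_1)=0$, the action on $M_u$ factors through the image $\Gamma$ of $\pi_1(\ov U)$ in ${\rm O}(T_\ell)$. By (A), the Lie algebra of the compact $\ell$-adic Lie group $\Gamma$ is a nonzero subspace of $\mathfrak{so}(T_\ell)$ stable under $\SO(T_\ell)$. It is therefore the whole simple Lie algebra $\mathfrak{so}(T_\ell)$. Consequently all continuous finite-dimensional $\Q_\ell$-representations of $\Gamma$ are semisimple, and (\ref{extu}) splits.

Now use Poincar\'e duality to view $u$ as an element of $V$. It is nonzero and orthogonal to $V_0$, so $u\notin V_0$ by Lemma \ref{v0} $a)$. In other words, $\varepsilon(u)\neq0$. The rational dual of (\ref{gysin}) is the sequence
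$$
H^2(\CXbar,\Q_\ell)\to H^2(\CX_s,\Q_\ell)\to H^3(\CXbar,\CX_s;\Q_\ell)\to H^3(\CXbar,\Q_\ell)\to 0,
$$
and the dual of (\ref{extu}) is obtained from it by pulling back along $u$ and projecting to $T_\ell$. This sequence comes from the cone of the restriction map $R\Gamma(\CXbar,\Q_\ell)\to Rf_*\Q_\ell$ of complexes on $\ov U$, the first of which is constant. The class of the dual of (\ref{extu}) in $H^1(\ov U,T_\ell)$ is therefore, up to sign, the Leray component of the restriction of $u$ (compare \cite{jannsen}, Lemma 9.5). This is $\varepsilon(u)$, so (\ref{extu}) does not split, a contradiction.
\end{proof}

\section{Many jumps and the proofs of the finiteness results}

We keep the notation of the previous section. After enlarging $\F$, we may assume that the components of the curve $Y$ and the correspondence $Z$ of Lemma \ref{v0} are defined over $\F$.

Let $\F'|\F$ be a finite extension with arithmetic Frobenius $\varphi$, and set
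$$
B(\F'):=\ker\bigl(CH^2(\CX_{\F'})\otimes\Z_\ell\to H^4(\CXbar,\Z_\ell(2))\bigr).
$$
By (C), the quotient of $CH^2(\CX_{\F'})$ by its torsion subgroup embeds in the finitely generated group $\Hom(\NS(\CXbar),\Z)$. It follows that $B(\F')\subset CH^2(\CX_{\F'})\{\ell\}$. Since $\Z_\ell$ is flat over $\Z$, an element of $B(\F')$ that is a $\Z_\ell$-linear combination of vertical classes is itself a vertical class. The cycle map and the Hochschild--Serre spectral sequence give the Abel--Jacobi map
$$
\AJ:\,B(\F')\to H^1(\F',H)=H/(\varphi-1)H.
$$

\begin{facts}\label{aj} ${}$\smallskip

\noindent 1. The cycle map $CH^2(\CX_{\F'})\{\ell\}\to H^4(\CX_{\F'},\Z_\ell(2))$ is injective (\cite{ctss}, Th\'eor\`eme 4). Write $n_i(\ell)$ for the order of the torsion subgroup of $H^i(\CXbar,\Z_\ell)$. Then the kernel of $\AJ$ has order at most $n_3(\ell)$, and $B(\F')$ has index at most $n_4(\ell)$ in $CH^2(\CX_{\F'})\{\ell\}$. By Gabber's theorem \cite{gabber}, we have $n_3(\ell)=n_4(\ell)=1$ for almost all $\ell$.\smallskip

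\noindent 2. By the Weil conjectures, $\varphi-1$ is invertible on $V$. Hence $H^1(\F',H)$ is the group of $\varphi$-invariants in $H\otimes\Q_\ell/\Z_\ell$, and the direct limit of these groups over all $\F'$ is $H\otimes\Q_\ell/\Z_\ell$.\smallskip

\noindent 3. Let $s\in U(\F')$, with arithmetic Frobenius $\varphi_s\in G$. Let $t\in T$ be fixed by $\varphi_s$, and let $m\in M$ be a lift of $t$. By (B) and the Kummer sequence, $t$ is the class of an element of $\Pic(\CX_s)\otimes\Z_\ell$. Its pushforward is a vertical class in $B(\F')$, whose image under $\AJ$ is the class of $\pm(\varphi_s-1)m$. This is the description of the Abel--Jacobi map by means of extensions (\cite{jannsen}, Lemma 9.4), applied to (\ref{gysin}).
\end{facts}

\begin{prop}\label{cheb}
There is an integer $c\geq0$ such that, for all $\F'|\F$ of sufficiently divisible degree, the image under $\AJ$ of the vertical classes in $B(\F')$ contains $\ell^cH^1(\F',H)$.
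\end{prop}

\begin{proof}
As $T_\ell$ has odd dimension, every element of $\SO(T_\ell)$ has the eigenvalue 1, and this eigenvalue is simple on a nonempty Zariski open subset. By (A) we may choose $g_0\in G^{\rm geo}$ mapping to this subset. Let $t\in T$ be a nonzero vector fixed by $g_0$, and let $m\in M$ be a lift of $t$.

The vectors $h(t)$ with $h\in\Delta$ form a lattice in $V_1$. Choose $h_1,\dots,h_n\in\Delta$ such that the $h_i(t)$ generate it. Let $H_0\subset H$ be the image of $H^1(Y,\Z_\ell(1))$ under $Z_*$; it is a lattice in $V_0$. By Lemma \ref{span} there is an integer $c$ with
\begin{equation}\label{lattice}
\ell^cH\subset H_0+\sum_i\Z_\ell\,h_i(t).
\end{equation}
For $1\leq i\leq n$ set $g_i:=(1+h_i)g_0\in G^{\rm geo}$. These elements act on $T$ as $g_0$ does, and
\begin{equation}\label{diff}
(g_i-1)m-(g_0-1)m=h_i(t).
\end{equation}

We now perturb the $g_i$. The whole group $G$ preserves the intersection form on $T_\ell$. So if $g\in G$ is close to $g_i$, it acts on $T_\ell$ through $\SO(T_\ell)$, with characteristic polynomial $(x-1)Q_g(x)$ where $Q_g(1)\neq0$. The vector $t_g:=Q_g(1)^{-1}Q_g(g)t$ is fixed by $g$, depends continuously on $g$, and equals $t$ for $g=g_i$. For $g$ close enough to $g_i$ it therefore lies in $T$ and has a lift $m_g\in M$ close to $m$. Since $M/H$ is torsion free, we find an open normal subgroup $G'\subset G$ such that
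\begin{equation}\label{close}
(g-1)m_g\equiv(g_i-1)m \pmod{\ell^{c+1}H}
\end{equation}
for all $0\leq i\leq n$ and all $g\in g_iG'$.

Let $\F'|\F$ be of sufficiently divisible degree. Then $\pi_1(U_{\F'})$ and $\pi_1(\ov U)$ have the same image in $G/G'$. By Chebotarev's theorem for curves over finite fields, every element of this image is a Frobenius element at a point of $U(\F')$. We may thus choose points $s_i\in U(\F')$ with Frobenius elements $\varphi_i\in g_iG'$ for $0\leq i\leq n$. Set $x_i:=(\varphi_i-1)m_{\varphi_i}\in H$.

Let $\Lambda\subset H$ be the $\Z_\ell$-submodule generated by $H_0$ and the $x_i$. By (\ref{diff}) and (\ref{close}) we have $x_i-x_0\equiv h_i(t)$ modulo $\ell^{c+1}H$. Together with (\ref{lattice}) this gives $\ell^cH\subset\Lambda+\ell^{c+1}H$, whence $\ell^cH\subset\Lambda$ by Nakayama's lemma.

It remains to see that the image of $\Lambda$ in $H/(\varphi-1)H$ comes from vertical classes. For the $x_i$ this is the third of Facts \ref{aj}. For $H_0$, let $J_Y$ be the Jacobian of $Y$. By Lang's theorem the Abel--Jacobi map $J_Y(\F')\{\ell\}\to H^1(\F',H^1(Y,\Z_\ell(1)))$ is bijective. Abel--Jacobi maps commute with correspondences, and $Z_*$ sends divisors on $Y$ to vertical classes, so we are done.
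\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\ell\neq p$, and let $B\subset CH^2(\CXbar)\{\ell\}$ be the direct limit of the groups $B(\F')$. By Facts \ref{aj}, it has index at most $n_4(\ell)$, and there is a map
$$
\AJ:\,B\to H\otimes\Q_\ell/\Z_\ell
$$
with kernel of order at most $n_3(\ell)$. The integer $c$ of Proposition \ref{cheb} does not depend on $\F'$, so the image of $B\cap\Sigma$ contains $\ell^c(H\otimes\Q_\ell/\Z_\ell)$. As the target is divisible, $B\cap\Sigma$ surjects onto it. Hence $B/(B\cap\Sigma)$ has order at most $n_3(\ell)$.

By (\ref{loc}), the image of $CH^2(\CXbar)\{\ell\}$ in $CH^2(X_K)$ thus has order at most $n_3(\ell)n_4(\ell)$, which is 1 for almost all $\ell$. So the prime-to-$p$ torsion of $CH^2(\CXbar)$ has finite image in $CH^2(X_K)$. By (C), the group $CH^2(\CXbar)$ is finitely generated modulo torsion. Since it surjects onto $CH^2(X_K)$, the theorem follows.
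\end{proof}

\begin{proof}[Proof of Corollary \ref{k3}]
The smooth fibres of $f$ are K3 surfaces. Condition (B) is therefore the Tate conjecture for K3 surfaces in odd characteristic, whose proof was completed by Madapusi Pera \cite{mp}.

For (C) we use the argument of Bloch and Srinivas \cite{bs}. As $\CXbar$ is rationally chain connected, a positive multiple $N$ of the diagonal is rationally equivalent to the sum of a multiple of $\CXbar\times\{x\}$ and of a cycle supported on $S\times\CXbar$, where $x$ is a point and $S$ a divisor. Enlarging $N$, we may lift the second cycle to $\widetilde S\times\CXbar$, where $\widetilde S$ is a desingularization of $S$. Multiplication by $N$ on $CH^2(\CXbar)$ then factors through a map $CH^2(\CXbar)\to\Pic(\widetilde S)$ induced by a correspondence. Such a map preserves numerical triviality, and numerically trivial divisor classes over $\Fbar$ are torsion. This proves (C).

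Finally, the total space of a Lefschetz pencil of quartics is the blowup of $\P^3$ along a smooth curve, and the primitive cohomology of a smooth member has dimension 21. Since $p$ is odd, the monodromy on it is tame, and so agrees with that of a lift of the pencil to characteristic 0. In particular it is infinite, and therefore open in the orthogonal group by (\cite{deligne}, Th\'eor\`eme 4.4.1). It follows that $\rho(\Xbar)=1$ and that (A) holds.
\end{proof}

\begin{remas} ${}$\smallskip

\noindent 1. The primitive cohomology of a surface of degree $d$ in $\P^3$ has dimension $d^3-4d^2+6d-3$, which is odd exactly when $d$ is even. For odd $p$, the Tate conjecture for surfaces thus implies Conjecture \ref{conj} for the generic member of a Lefschetz pencil of any even degree $d\geq4$.\smallskip

\noindent 2. For odd $d\geq5$ parity does not force the Picard number to jump, and we do not know whether the torsion is finite. Nor do we know this for the Kummer surfaces of Section 3 when $E_0$ is taken to be ordinary.
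\end{remas}

\end{document}
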